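\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
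\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\bell}{\boldsymbol\ell}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\levi}{\boldsymbol\varepsilon}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sV}{\mathscr V}
\newcommand{\sH}{\mathscr H}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skew}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Weak solutions for micro-polar electrorheological fluids]{Weak solutions for unsteady micro-polar electrorheological fluids without Lipschitz truncation}
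\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"aumle and R\r u\v zi\v cka that the unsteady equations of micro-polar electrorheological fluids in three dimensions have global weak solutions for shear exponents $p>6/5$. The two Lipschitz truncations of the original proof are replaced by one observation: up to a compact error, the equations say that a unitary Fourier multiplier maps ``gradient minus stress'' to ``gradient plus stress''. Cutting these two fields at a suitable height gives the inequality needed for Minty's trick.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^3$ be a bounded domain, $I=(0,T)$ a finite time interval and $\OT=I\times\Omega$. This paper is concerned with the system
\begin{equation}\label{system}
\begin{aligned}
\partial_t\bv+\Div(\bv\otimes\bv)-\Div\bS+\nabla\pi&=\bff &&\text{in }\OT,\\
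\Div\bv&=0&&\text{in }\OT,\\
\partial_t\om+\Div(\om\otimes\bv)-\Div\bN&=\bell-\levi:\bS&&\text{in }\OT,
\end{aligned}
\end{equation}
subject to the conditions
\begin{equation}\label{data}
\bv=\om=\mathbf 0\quad\text{on }I\times\partial\Omega,\qquad
\bv(0)=\bv_0,\quad\om(0)=\om_0\quad\text{in }\Omega.
\end{equation}
It models an incompressible micro-polar electrorheological fluid (cf.~\cite{ER}). The unknowns are the velocity $\bv$, the micro-rotation $\om$ and the pressure $\pi$, while the force $\bff$ and the couple force $\bell$ are given. The extra stress $\bS$ and the couple stress $\bN$ are monotone functions of the rates of deformation and grow like their $(p-1)$-th power. They also depend on an electric field $\bE$, which is determined by a separate Maxwell problem and is therefore treated as a datum.

Steady flows are studied in \cite{ERW,KR}. For unsteady flows, B\"aumle and R\r u\v zi\v cka \cite[Theorem~5.1]{BR} proved that weak solutions exist if $6/5<p\le 11/5$. Below $11/5$ a solution is not known to be an admissible test function, so the difficulty is to identify the weak limits of the approximate stresses. For fluids without micro-rotation this was achieved for all $p>6/5$ by Diening, R\r u\v zi\v cka and Wolf \cite{DRW} with a parabolic Lipschitz truncation (cf.~\cite{KL}). Breit, Diening and Schwarzacher \cite{BDS} simplified that proof by making the truncation solenoidal. The argument in \cite{BR} needs the truncation of \cite{BDS} for $\bv$ and an extension of the one in \cite{DRW} for $\om$. More recently, Schiffer and Xylander \cite{SX} gave another existence proof for certain generalized Newtonian fluids. They derive it from a theory of $\mathscr A$-quasiconvexity in anisotropic spaces, which uses Fourier multipliers on the space-time torus. In method, this is the closest earlier work known to us.

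We prove the theorem of \cite{BR} directly, starting from the following identity. Suppose that $\partial_t\bu=\Div\bG$ on the space-time torus, and let $\alpha>0$. Then
\[
\alpha\nabla\bu+\bG=\cU_\alpha(\alpha\nabla\bu-\bG),
\]
where $\cU_\alpha$ is a Fourier multiplier which is unitary on $L^2$ and bounded on $L^s$, $1<s<\infty$, uniformly in $\alpha$. The same is true in the presence of a pressure. The squares of the two fields differ by $4\alpha\,\bG:\nabla\bu$. We split both fields into a bounded part and a remainder, and use unitarity for the first and the $L^s$-bound for the second. This estimates the integral of $\bG:\nabla\bu$ over the set where the fields are bounded.

In particular, $\bu$ itself is never modified. The proof contains no maximal function, Whitney covering, parabolic Poincar\'e inequality, Bogovski\u\i{} correction or pressure decomposition, and it treats $\bv$ and $\om$ simultaneously. Besides the inequalities of Korn and Gagliardo--Nirenberg, it relies on three textbook theorems, which are stated in Section~\ref{sec:aux}.

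Several ingredients are borrowed. The scaling $\alpha=\lambda^{p-2}$ at height $\lambda$ and the selection of a good height by a pigeonhole argument come from the Lipschitz truncation method \cite{KL,DMS,DRW}. The pressure is removed by a curl, as in \cite{BDS}. The Fourier approach to div-curl products goes back to Murat and Tartar (cf.~\cite{Mu}), and applying multipliers to truncated fields is a device of Fonseca and M\"uller \cite{FM}, whose theory is extended to parabolic problems in \cite{SX}. A steady div-curl lemma with errors that are only compact in $W^{-1,1}$ is proved in \cite{CDM}. The passage to sum and difference is Minty's change of variables \cite{Mi}, and $\cU_\alpha$ is a parabolic analogue of the Beurling transform (cf.~\cite{AIM}).

Section~\ref{sec:prelim} fixes the setting and lists the tools. Section~\ref{sec:divcurl} contains the key inequality. Approximate solutions are built in Section~\ref{sec:approx}, and the main theorem is stated and proved in Section~\ref{sec:main}.

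\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}

From now on $\Omega$ has a Lipschitz boundary. The letter $c$ stands for constants that do not depend on the index $m$ of a sequence, and $\chi_Q$ is the indicator function of a set $Q$. We use the conventions $(\nabla\bu)_{ij}=\partial_ju_i$, $(\Div\bG)_i=\partial_jG_{ij}$ and $(\bu\otimes\bv)_{ij}=u_iv_j$. With the Levi-Civita symbol we write $(\levi:\bS)_i=\varepsilon_{ijk}S_{jk}$ and $(\levi\cdot\om)_{ij}=\varepsilon_{ijk}\omega_k$, so that $(\levi:\bS)\cdot\om=\bS:(\levi\cdot\om)$. Further,
\[
\bD\bv:=(\nabla\bv)^{\sym},\qquad \bR(\bv,\om):=(\nabla\bv)^{\skw}+\levi\cdot\om .
\]

The closures of $\{\bv\in C_0^\infty(\Omega):\Div\bv=0\}$ in $L^2(\Omega)$ and $W^{1,p}(\Omega)$ are called $H(\Omega)$ and $V_p(\Omega)$. We regard $\bz=(\bv,\om)$ as one field with values in $\R^6$, and call such a field \emph{solenoidal} if its first three components are divergence free. The corresponding spaces are
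\[
\sH:=H(\Omega)\times L^2(\Omega),\qquad \sV_p:=V_p(\Omega)\times W^{1,p}_0(\Omega),
\]
with the norms $\|\bz\|_{L^2}$ and $\|\nabla\bz\|_{L^p}$. For $p>6/5$ the embedding $\sV_p\hookrightarrow\sH$ is dense and compact. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
L^\infty(I;\sH)\cap L^p(I;\sV_p)\hookrightarrow L^{5p/3}(\OT).
\end{equation}

\subsection{The stress tensors and the electric field}

\begin{assumption}\label{ass}
The field $\bE$ belongs to $L^\infty(\OT)$. The maps $\bS:\R^{3\times3}_{\sym}\times\R^{3\times3}_{\skw}\times\R^3\to\R^{3\times3}$ and $\bN:\R^{3\times3}\times\R^3\to\R^{3\times3}$ are continuous. There are $c_0,c_1>0$ such that $\bS=\bS(\bD,\bR,\bE)$ and $\bN=\bN(\bL,\bE)$ have the following properties for all values of their arguments.
\begin{enumerate}
\item Coercivity:
\begin{gather*}
\bS:\bD\ge c_0(1+|\bE|^2)(|\bD|^p-c_1),\qquad \bS:\bR\ge c_0|\bE|^2(|\bR|^p-c_1),\\
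\bN:\bL\ge c_0(1+|\bE|^2)(|\bL|^p-c_1).
\end{gather*}
\item Growth:
\begin{gather*}
|\bS^{\sym}|\le c_1(1+|\bE|^2)(1+|\bD|^{p-1}),\qquad |\bS^{\skw}|\le c_1|\bE|^2(1+|\bR|^{p-1}),\\
|\bN|\le c_1(1+|\bE|^2)(1+|\bL|^{p-1}).
\end{gather*}
\item Monotonicity:
\begin{gather*}
\big(\bS(\bD_1,\bR_1,\bE)-\bS(\bD_2,\bR_2,\bE)\big):(\bD_1-\bD_2+\bR_1-\bR_2)\ge0,\\
\big(\bN(\bL_1,\bE)-\bN(\bL_2,\bE)\big):(\bL_1-\bL_2)\ge0 .
\end{gather*}
\end{enumerate}
\end{assumption}

\begin{remark}
In \cite{BR} it is assumed that the monotonicity is strict for $\bE\ne\mathbf0$ and that $|\bE|>0$ a.e.\ in $\OT$. The former implies (3), by continuity also for $\bE=\mathbf0$. Thus Assumption~\ref{ass} is weaker than the hypotheses of \cite{BR}.
\end{remark}

We merge the two constitutive laws. Fix a bounded Borel representative of $\bE$. For $\bA=(\bA_1,\bA_2)\in\R^{6\times3}$, with blocks $\bA_1,\bA_2\in\R^{3\times3}$, and for $\bz=(\bv,\om)$ put
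\begin{gather*}
\Sig(\bA):=\big(\bS(\bA_1^{\sym},\bA_1^{\skw},\bE),\,\bN(\bA_2,\bE)\big),\qquad \cE\bz:=(\levi\cdot\om,\mathbf0),\\
\cD\bz:=\nabla\bz+\cE\bz=\big(\bD\bv+\bR(\bv,\om),\,\nabla\om\big).
\end{gather*}
The dependence of $\Sig$ on $(t,x)$ through $\bE$ is suppressed. The map $\Sig$ is measurable in $(t,x)$, continuous in $\bA$, and satisfies
\begin{equation}\label{struct}
|\Sig(\bA)|\le c\,(1+|\bA|^{p-1}),\qquad \big(\Sig(\bA)-\Sig(\bB)\big):(\bA-\bB)\ge0 .
\end{equation}
Moreover, $\Sig(\cD\bz):\cD\bz\ge c_0(|\bD\bv|^p+|\nabla\om|^p)-c$. Hence Korn's inequality yields a constant $c_2>0$ with
\begin{equation}\label{coerc}
\int_\Omega\Sig(\cD\bz):\cD\bz\ge c_2\|\bz\|_{\sV_p}^p-c\qquad\text{for all }\bz\in\sV_p,\ t\in I.
\end{equation}

\subsection{Auxiliary results}\label{sec:aux}

We use the following three classical theorems.

\begin{theorem}[Monotone evolution equations; \cite{Li}, {\cite[Theorem~30.A]{Ze}}]\label{thm:lions}
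Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple with $V$ separable and reflexive, and let $1<p<\infty$. Let $A(t):V\to V^*$, $t\in I$, be monotone and continuous, with $t\mapsto\langle A(t)x,y\rangle$ measurable for all $x,y\in V$. Assume that
\[
\langle A(t)x,x\rangle\ge c^{-1}\|x\|_V^p-c,\qquad \|A(t)x\|_{V^*}\le c\,(1+\|x\|_V^{p-1}).
\]
Then for $u_0\in H$ and $g\in L^{p'}(I;V^*)$ the problem $u'+A(t)u=g$, $u(0)=u_0$ has exactly one solution $u\in L^p(I;V)$ with $u'\in L^{p'}(I;V^*)$. Every function of this class lies in $C(\overline I;H)$ and satisfies $\frac{d}{dt}\|u\|_H^2=2\langle u',u\rangle$.
\end{theorem}

\begin{theorem}[Aubin--Lions; {\cite[Corollary~4]{Si}}]\label{thm:AL}
Let $B_0\hookrightarrow B\hookrightarrow B_1$ be Banach spaces, the first embedding being compact, and let $1\le p<\infty$. If $(u_m)$ is bounded in $L^p(I;B_0)$ and $(u_m')$ is bounded in $L^1(I;B_1)$, then $(u_m)$ is relatively compact in $L^p(I;B)$.
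\end{theorem}

Let $\T^4=(\R/2\pi\Z)^4$ be the space-time torus. Its frequencies are written as $(\tau,\xi)\in\Z\times\Z^3$.

\begin{theorem}[Marcinkiewicz; {\cite[Corollary~6.2.5 and Theorem~4.3.7]{Gr}}]\label{thm:marc}
Let $a\in C^\infty(\R^4)$ satisfy $|y^\nu\partial^\nu a(y)|\le M$ for all $y\in\R^4$ and $\nu\in\{0,1\}^4$. Then for $1<r<\infty$ the Fourier multiplier with symbol $a|_{\Z^4}$ is bounded on $L^r(\T^4)$, with norm at most $c(r)M$.
\end{theorem}

For $\alpha>0$ we define
\[
\sigma_\alpha(\tau,\xi):=\frac{\alpha|\xi|^2}{i\tau+\alpha|\xi|^2},\qquad
\mathcal K_\alpha:=\nabla\Delta^{-1}(\partial_t-\alpha\Delta)^{-1}.
\]
Here $\nabla$ and $\Delta$ act in space. All symbols that involve a division are set to zero on the modes with $\xi=0$.

\begin{lemma}\label{lem:mult}
Let $1<r<\infty$ and $\alpha>0$.
\begin{enumerate}
\item[(i)] For $|\beta|\le4$ the multiplier with symbol $\sigma_\alpha\xi^\beta|\xi|^{-4}$ is bounded on $L^r(\T^4)$, uniformly in $\alpha$.
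\item[(ii)] For $2j+|\beta|\le3$ the operator $\mathcal K_\alpha\partial_t^j\partial_x^\beta$ is bounded on $L^r(\T^4)$.
\item[(iii)] For $|\beta|\le2$ the operator $\mathcal K_\alpha\partial_x^\beta$ is compact from $L^r(\T^4)$ to $L^1(\T^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $(\tau,\xi)^\nu\partial^\nu\sigma_1$ are continuous away from the origin and invariant under the dilations $(\tau,\xi)\mapsto(\rho^2\tau,\rho\xi)$, so they are bounded. The same bounds hold for $\sigma_\alpha(\tau,\xi)=\sigma_1(\tau/\alpha,\xi)$. Let $\phi(\xi)$ be smooth, equal to $0$ for $|\xi|\le\frac12$ and equal to $1$ for $|\xi|\ge1$. If $|\beta|\le2l$, then $\phi\,\xi^\beta|\xi|^{-2l}$ and its product with $\sigma_\alpha$ satisfy the hypothesis of Theorem~\ref{thm:marc}, uniformly in $\alpha$. This proves (i). It also proves (ii), since the components of the symbol in question are constant multiples of
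\[
\sigma_\alpha\xi^{\tilde\beta}|\xi|^{-4}\ \text{ with }|\tilde\beta|\le4\quad(j=0),\qquad
(1-\sigma_\alpha)\xi^{\tilde\beta}|\xi|^{-2}\ \text{ with }|\tilde\beta|\le2\quad(j=1).
\]
The symbol in (iii) is bounded by $|\xi|/\big|i\tau+\alpha|\xi|^2\big|$, which tends to zero at infinity. So the operator is compact on $L^2$. Fix $1<\tilde r<r$ and $M>0$. Every $f$ in the unit ball of $L^r$ is the sum of $f\chi_{\{|f|\le M\}}$, whose $L^2$-norm is at most $cM$, and of a function whose $L^{\tilde r}$-norm is at most $M^{1-r/\tilde r}$. As $M$ is arbitrary, (ii) shows that the image of the unit ball is totally bounded in $L^1$.
\end{proof}

\section{A parabolic div-curl inequality}\label{sec:divcurl}

The next theorem takes over the role of both Lipschitz truncations. The fields $\bu_m,\bk_m$ have values in $\R^6$, and $\bG_m,\bH_m$ have values in $\R^{6\times3}$.

\begin{theorem}\label{thm:key}
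Let $1<p<\infty$ and $1<s<q:=\min\{p,p'\}$. Let $\bu_m$ be solenoidal, and assume that
\[
\nabla\bu_m\wto\mathbf0\text{ in }L^p(\OT),\qquad \bG_m\wto\mathbf0\text{ in }L^{p'}(\OT),
\]
that $\bu_m\to\mathbf0$, $\bH_m\to\mathbf0$ and $\bk_m\wto\mathbf0$ in $L^s(\OT)$, and that
\begin{equation}\label{lin}
\int_\OT\bu_m\cdot\partial_t\bet=\int_\OT(\bG_m+\bH_m):\nabla\bet+\int_\OT\bk_m\cdot\bet
\end{equation}
for all solenoidal $\bet\in C_0^\infty(\OT)$. Let $\zeta\in C_0^\infty(\OT)$ satisfy $0\le\zeta\le1$ and have a support of diameter less than one. Then for every $\delta>0$ there are measurable sets $Q_m\subset\OT$ such that
\[
|\OT\setminus Q_m|\le\delta\quad\text{for all }m,\qquad
\limsup_{m\to\infty}\int_{Q_m}\zeta^2\,\bG_m:\nabla\bu_m\le\delta .
\]
\end{theorem}

\begin{proof}
Functions supported in $\operatorname{supp}\zeta$ are regarded as functions on $\T^4$.

\smallskip
\emph{Step 1: The unitary multiplier.} Fix $\alpha>0$ and set
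\[
\bX_m:=\zeta(\alpha\nabla\bu_m-\bG_m),\qquad \bY_m:=\zeta(\alpha\nabla\bu_m+\bG_m).
\]
We claim that there is an operator $\cU_\alpha$, unitary on $L^2(\T^4)$ and bounded on $L^s(\T^4)$ uniformly in $\alpha$, such that
\begin{equation}\label{unitary}
\bY_m=\cU_\alpha\bX_m+\bZ_m,\qquad \bZ_m\to\mathbf0\text{ in }L^1(\T^4).
\end{equation}

Consider the differential operator $\cL(\bphi,\bpsi):=(\Delta\bphi-\nabla\Div\bphi,\Delta\bpsi)$. It is formally self-adjoint, its values are solenoidal, and it agrees with $\Delta$ on solenoidal fields. Its symbol is $-|\xi|^2P(\xi)$, where $P(\xi)$ is the orthogonal projection of $\mathbb C^6$ onto $(\xi,0)^\perp$. Testing \eqref{lin} with $\cL\bet$, for arbitrary $\bet\in C_0^\infty(\OT)$, gives $\partial_t\Delta\bu_m=\cL(\Div(\bG_m+\bH_m)-\bk_m)$ in the sense of distributions. Since $\Delta^2\bu_m=\cL\Div\nabla\bu_m$, this means
\[
(\partial_t-\alpha\Delta)\Delta\bu_m=-\cL\Div(\alpha\nabla\bu_m-\bG_m)+\cL\Div\bH_m-\cL\bk_m .
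\]
We multiply by $\zeta$ and use the Leibniz rule in the form
\[
\zeta\,\partial^\nu f=\sum_{\mu\le\nu}(-1)^{|\nu-\mu|}\binom\nu\mu\,\partial^\mu\big(f\,\partial^{\nu-\mu}\zeta\big).
\]
The result is
\begin{equation}\label{local}
(\partial_t-\alpha\Delta)\Delta(\zeta\bu_m)=-\cL\Div\bX_m+\be_m\qquad\text{on }\T^4,
\end{equation}
where each component of $\be_m$ is a fixed finite sum of terms of two types:
\begin{itemize}
\item $\partial_t^j\partial_x^\beta f_m$ with $2j+|\beta|\le3$ and $f_m\to0$ in $L^s$. These come from $\bH_m$ and from commuting $\zeta$ with $(\partial_t-\alpha\Delta)\Delta$.
\item $\partial_x^\beta f_m$ with $|\beta|\le2$ and $f_m\wto0$ in $L^s$. These come from $\bk_m$ and from commuting $\zeta$ with $\cL\Div$.
\end{itemize}
By Lemma~\ref{lem:mult}\,(ii) and (iii), $\mathcal K_\alpha\be_m\to\mathbf0$ in $L^1$.

Now apply $\alpha\mathcal K_\alpha$ to \eqref{local}. The left-hand side becomes $\alpha\nabla(\zeta\bu_m)$, because a spatial gradient has no modes with $\xi=0$. The operator $\mathcal T_\alpha:=-\alpha\mathcal K_\alpha\cL\Div$ has the symbol $\sigma_\alpha\Pi$, where
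\[
\Pi(\xi)\bA:=P(\xi)\,\bA\,\frac{\xi\otimes\xi}{|\xi|^2}
\]
is an orthogonal projection of $\mathbb C^{6\times3}$. As $\bY_m=2\alpha\zeta\nabla\bu_m-\bX_m$, we obtain \eqref{unitary} with
\[
\cU_\alpha:=2\mathcal T_\alpha-\Id,\qquad \bZ_m:=2\alpha\,(\mathcal K_\alpha\be_m-\bu_m\otimes\nabla\zeta).
\]
The entries of $\Pi$ are linear combinations of $\xi^\beta|\xi|^{-4}$ with $|\beta|=4$, so the uniform $L^s$-bound follows from Lemma~\ref{lem:mult}\,(i). Finally, the symbol of $\cU_\alpha$ is $-\Id$ for $\xi=0$, and otherwise it is the unitary map
\[
\frac{\alpha|\xi|^2-i\tau}{\alpha|\xi|^2+i\tau}\,\Pi-(\Id-\Pi).
\]
Plancherel's theorem completes the proof of the claim.

\smallskip
\emph{Step 2: Cutting at height $\lambda$.} The sequence $h_m:=|\nabla\bu_m|^p+|\bG_m|^{p'}$ is bounded in $L^1(\OT)$. For $\lambda>0$ we choose
\[
\alpha:=\lambda^{p-2},\qquad\theta:=\lambda^{-p}h_m,\qquad Q=Q_{m,\lambda}:=\{(t,x)\in\OT:\theta\le1\},
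\]
and we drop the index $m$ for the moment. Then $\alpha|\nabla\bu|\le\lambda^{p-1}\theta^{1/p}$ and $|\bG|\le\lambda^{p-1}\theta^{1/p'}$, so
\begin{equation}\label{pointwise}
|\bX|,|\bY|\le2\lambda^{p-1}\theta^{1/q'}\ \text{ on }Q,\qquad
|\bX|\le2\lambda^{p-1}\theta^{1/q}\ \text{ on }Q^c:=\OT\setminus Q .
\end{equation}
Multiply \eqref{unitary} by $\bY\chi_Q$ and split $\bX=\bX\chi_Q+\bX\chi_{Q^c}$. We use the $L^2$-isometry for the first part and the $L^s$-bound for the second:
\[
\int_Q|\bY|^2\le\frac12\int_Q|\bX|^2+\frac12\int_Q|\bY|^2
+c\,\|\bX\|_{L^s(Q^c)}\|\bY\|_{L^{s'}(Q)}+2\lambda^{p-1}\|\bZ\|_{L^1}.
\]
Here and below $c$ is independent of $\lambda$. Since $|\bY|^2-|\bX|^2=4\lambda^{p-2}\zeta^2\,\bG:\nabla\bu$, it follows from \eqref{pointwise} that
\[
\int_Q\zeta^2\,\bG:\nabla\bu\le
c\,\lambda^p\Big(\int_{Q^c}\theta^{s/q}\Big)^{1/s}\Big(\int_Q\theta^{s'/q'}\Big)^{1/s'}+\lambda\|\bZ\|_{L^1}.
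\]
We have $s/q<1<s'/q'$. Put
\[
\gamma:=\min\{1-s/q,\ s'/q'-1\}>0,\qquad w(\theta):=\min\{\theta^\gamma,\theta^{-\gamma}\},\quad w(0):=0 .
\]
Both integrals in brackets are at most $\int_\OT\theta\,w(\theta)$. Therefore
\begin{equation}\label{level}
\int_{Q_{m,\lambda}}\zeta^2\,\bG_m:\nabla\bu_m\le c\int_\OT h_m\,w(\lambda^{-p}h_m)+\epsilon_m(\lambda),
\end{equation}
where $\epsilon_m(\lambda):=\lambda\|\bZ_m\|_{L^1}\to0$ as $m\to\infty$, for each fixed $\lambda$.

\smallskip
\emph{Step 3: Choice of the height.} Summing two geometric series gives
\[
\sum_{j\in\Z}w(2^{-jp}h)\le\frac2{1-2^{-p\gamma}}\qquad\text{for every }h\ge0 .
\]
Fix $n\in\N$ and add up \eqref{level} for the heights $\lambda=2^{n+1},\dots,2^{2n}$. The sum of the right-hand sides is at most $c+\sum_{j=n+1}^{2n}\epsilon_m(2^j)$, with $c$ independent of $n$. For each $m$ let $Q_m$ be one of these $n$ sets $Q_{m,\lambda}$ for which the left-hand side is smallest. Then
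\[
\limsup_{m\to\infty}\int_{Q_m}\zeta^2\,\bG_m:\nabla\bu_m\le\frac cn ,
\]
and $|\OT\setminus Q_m|\le c\,2^{-np}$ by Chebyshev's inequality. It remains to take $n$ large.
\end{proof}

\section{Approximate solutions for $p>\frac65$}\label{sec:approx}

Following Leray \cite{Le}, we smooth the convective term. Let $J_m$ be the spatial convolution with an even standard mollifier of radius $1/m$, functions on $\Omega$ being extended by zero. For $\bz=(\bv,\om)\in\sH$ define
\[
\bK_m(\bz):=\frac{J_m(J_m\bz\otimes J_m\bv)}{1+\|\bz\|_\sH/m}.
\]
The map $\bz\mapsto\Div\bK_m(\bz)$ from $\sH$ to $L^2(\Omega)$ is a bounded quadratic map divided by $1+\|\bz\|_\sH/m$. Hence it is globally Lipschitz continuous, with some constant $\Lambda=\Lambda(m)>0$. The field $J_m\bv$ is smooth, compactly supported and divergence free in $\R^3$, so
\begin{equation}\label{cancel}
\int_\Omega\Div\bK_m(\bz)\cdot\bz=-\frac1{2(1+\|\bz\|_\sH/m)}\int_{\R^3}J_m\bv\cdot\nabla|J_m\bz|^2=0 .
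\end{equation}

\begin{theorem}\label{thm:approx}
Let $p>6/5$ and let Assumption~\ref{ass} hold. Let $\bz_0\in\sH$ and $\bb\in L^{p'}(\OT)$. For every $m\in\N$ there is $\bz_m\in L^p(I;\sV_p)\cap C(\overline I;\sH)$ with $\bz_m'\in L^{p'}(I;\sV_p^*)$ and $\bz_m(0)=\bz_0$ such that
\begin{equation}\label{approx}
\langle\bz_m',\bet\rangle+\int_\Omega\Sig(\cD\bz_m):\cD\bet-\int_\Omega\bK_m(\bz_m):\nabla\bet=\int_\Omega\bb\cdot\bet
\end{equation}
for a.e.\ $t\in I$ and all $\bet\in\sV_p$. The sequence $(\bz_m)$ is bounded in $L^\infty(I;\sH)\cap L^p(I;\sV_p)$.
\end{theorem}

\begin{proof}
By \eqref{struct} and \eqref{coerc}, Theorem~\ref{thm:lions} applies to $\langle A(t)\bz,\bet\rangle:=\int_\Omega\Sig(\cD\bz):\cD\bet$ on $\sV_p$. For $\by\in C(\overline I;\sH)$ let $\Phi(\by)$ be the solution of
\[
\bz'+A(t)\bz=\bb-\Div\bK_m(\by),\qquad\bz(0)=\bz_0 .
\]
If $\bz=\Phi(\by)$ and $\tilde\bz=\Phi(\tilde\by)$, then monotonicity gives
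\[
\|\bz(t)-\tilde\bz(t)\|_\sH^2\le2\Lambda\int_0^t\|\by-\tilde\by\|_\sH\,\|\bz-\tilde\bz\|_\sH .
\]
Thus $\Phi$ is a contraction with constant $\frac12$ for the norm $\sup_te^{-2\Lambda t}\|\by(t)\|_\sH$. Its fixed point $\bz_m$ solves \eqref{approx}. Taking $\bet=\bz_m(t)$ and using \eqref{coerc} and \eqref{cancel}, we find
\[
\frac12\frac d{dt}\|\bz_m\|_\sH^2+c_2\|\bz_m\|_{\sV_p}^p\le c+c\,\|\bb\|_{L^{p'}(\Omega)}\|\bz_m\|_{\sV_p}.
\]
The uniform bound follows from Young's inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The range $6/5<p\le11/5$ of the following statement contains \cite[Theorem~5.1]{BR}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $0<T<\infty$ and $6/5<p<\infty$, and let Assumption~\ref{ass} hold. Given $\bv_0\in H(\Omega)$, $\om_0\in L^2(\Omega)$ and $\bff,\bell\in L^{p'}(\OT)$, problem \eqref{system}, \eqref{data} has a weak solution
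\[
\bv\in L^p(I;V_p(\Omega))\cap L^\infty(I;H(\Omega)),\qquad
\om\in L^p(I;W_0^{1,p}(\Omega))\cap L^\infty(I;L^2(\Omega)).
\]
That is, with $\bS=\bS(\bD\bv,\bR(\bv,\om),\bE)$ and $\bN=\bN(\nabla\om,\bE)$, we have
\begin{equation}\label{weak}
\begin{aligned}
&\int_\OT\big(-\bv\cdot\partial_t\bphi+(\bS-\bv\otimes\bv):\nabla\bphi\big)\\
&\quad+\int_\OT\big(-\om\cdot\partial_t\bpsi+(\bN-\om\otimes\bv):\nabla\bpsi+(\levi:\bS)\cdot\bpsi\big)\\
&=\int_\OT(\bff\cdot\bphi+\bell\cdot\bpsi)+\int_\Omega\big(\bv_0\cdot\bphi(0)+\om_0\cdot\bpsi(0)\big)
\end{aligned}
\end{equation}
for all $\bphi,\bpsi\in C_0^\infty([0,T)\times\Omega)$ with $\Div\bphi=0$.
\end{theorem}

\begin{proof}
Let $\bz_m$ be given by Theorem~\ref{thm:approx} for $\bz_0=(\bv_0,\om_0)$ and $\bb=(\bff,\bell)$. Write $\Sig_m:=\Sig(\cD\bz_m)$, and fix $s$ with $1<s<\min\{5p/6,p'\}$.

\smallskip
\emph{Step 1: Passage to the limit.} By \eqref{struct} and \eqref{GN}, the sequences $(\Sig_m)$, $(\bz_m)$ and $(\bK_m(\bz_m))$ are bounded in $L^{p'}(\OT)$, $L^{5p/3}(\OT)$ and $L^{5p/6}(\OT)$, respectively. So \eqref{approx} shows that $(\bz_m')$ is bounded in $L^s(I;\sV_{s'}^*)$. We apply Theorem~\ref{thm:AL} to $\sV_p\hookrightarrow\sH\hookrightarrow\sV_{s'}^*$ and interpolate with the bound in $L^{5p/3}$. This gives a subsequence and a limit $\bz=(\bv,\om)\in L^\infty(I;\sH)\cap L^p(I;\sV_p)$ with
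\[
\bz_m\wto\bz\text{ in }L^p(I;\sV_p),\qquad
\bz_m\to\bz\text{ in }L^r(\OT)\text{ for }r<\tfrac{5p}3,\qquad
\Sig_m\wto\widehat\Sig\text{ in }L^{p'}(\OT).
\]
Both $r=p$ and $r=2s$ are allowed. The operators $J_m$ are contractions on $L^{2s}(I\times\R^3)$ and on $L^s(I\times\R^3)$, and they converge strongly to the identity. Also $\|\bz_m(t)\|_\sH/m\to0$ uniformly in $t$. Hence $\bK_m(\bz_m)\to\bz\otimes\bv$ in $L^s(\OT)$.

Let $\bet=(\bphi,\bpsi)\in C_0^\infty([0,T)\times\Omega)$ be solenoidal. We test \eqref{approx} with $\bet$, integrate by parts in time and let $m\to\infty$:
\begin{equation}\label{limit}
\int_\OT\big(-\bz\cdot\partial_t\bet+\widehat\Sig:\cD\bet-\bz\otimes\bv:\nabla\bet\big)
=\int_\OT\bb\cdot\bet+\int_\Omega\bz_0\cdot\bet(0).
\end{equation}
This is \eqref{weak} once we know that $\widehat\Sig=\Sig(\cD\bz)$.

\smallskip
\emph{Step 2: Identification of the stresses.} Subtracting \eqref{limit} from \eqref{approx} shows that
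\[
\bu_m:=\bz_m-\bz,\qquad\bG_m:=\Sig_m-\widehat\Sig,\qquad
\bH_m:=\bz\otimes\bv-\bK_m(\bz_m),\qquad\bk_m:=\cE^\top\bG_m
\]
satisfy \eqref{lin}, where $\cE^\top$ is the transpose of the linear map $\cE$. The other hypotheses of Theorem~\ref{thm:key} hold by Step~1.

Fix a constant matrix $\bB\in\R^{6\times3}$. By monotonicity,
\begin{equation}\label{minty}
0\le\big(\Sig_m-\Sig(\bB)\big):(\cD\bz_m-\bB)=\bG_m:\nabla\bu_m+g+\rho_m ,
\end{equation}
where
\begin{align*}
g&:=\big(\widehat\Sig-\Sig(\bB)\big):(\cD\bz-\bB)\in L^1(\OT),\\
\rho_m&:=\bG_m:\cE\bu_m+\bG_m:(\cD\bz-\bB)+\big(\widehat\Sig-\Sig(\bB)\big):\cD\bu_m .
\end{align*}
The first term of $\rho_m$ tends to zero in $L^1(\OT)$, because $\bu_m\to\mathbf0$ in $L^p(\OT)$. Each of the other two is the product of a fixed function and a weak null sequence in the dual Lebesgue space. So $\rho_m\wto0$ in $L^1(\OT)$, and $(\rho_m)$ is equi-integrable. In other words,
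\[
\kappa(\delta):=\sup_m\ \sup_{|F|\le\delta}\int_F|g+\rho_m|\to0\qquad\text{as }\delta\to0,
\]
where $F$ runs through the measurable subsets of $\OT$.

Let $\zeta$, $\delta$ and $Q_m$ be as in Theorem~\ref{thm:key}. Multiplying \eqref{minty} by $\zeta^2$ and integrating over $Q_m$, we get
\[
0\le\int_{Q_m}\zeta^2\,\bG_m:\nabla\bu_m+\int_\OT\zeta^2(g+\rho_m)+\kappa(\delta).
\]
Letting first $m\to\infty$ and then $\delta\to0$ gives $\int_\OT\zeta^2g\ge0$. Since $\zeta$ is arbitrary, $g\ge0$ at every Lebesgue point of $g$. Consequently, at almost every point of $\OT$,
\[
\big(\widehat\Sig-\Sig(\bB)\big):(\cD\bz-\bB)\ge0
\]
for all $\bB$ with rational entries, and by continuity for all $\bB\in\R^{6\times3}$. At such a point choose $\bB=\cD\bz-\epsilon\bC$ with $\bC\in\R^{6\times3}$, divide by $\epsilon>0$ and let $\epsilon\to0$. We obtain $(\widehat\Sig-\Sig(\cD\bz)):\bC\ge0$ for every $\bC$. Hence $\widehat\Sig=\Sig(\cD\bz)$ a.e.\ in $\OT$.
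\end{proof}

\begin{remark}
Equation \eqref{limit} shows that $\bz'\in L^s(I;\sV_{s'}^*)$. As $\bz\in L^\infty(I;\sH)$, the solution is weakly continuous with values in $\sH$, and $\bz(0)=\bz_0$. If $p\ge11/5$, then $5p/6\ge p'$, so that $\bz\otimes\bv\in L^{p'}(\OT)$ and $\bz'\in L^{p'}(I;\sV_p^*)$. By density the equation then holds for all test functions in $L^p(I;\sV_p)$. This recovers \cite[Theorem~3.1]{BR} as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIM} K.~Astala, T.~Iwaniec, G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BR} E.~B\"aumle, M.~R\r u\v zi\v cka, \emph{Existence of weak solutions for unsteady motions of micro-polar electrorheological fluids}, arXiv:1510.00161 (2015).

\bibitem{BDS} D.~Breit, L.~Diening, S.~Schwarzacher, \emph{Solenoidal Lipschitz truncation for parabolic PDEs}, Math. Models Methods Appl. Sci. 23 (2013), 2671--2700.

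\bibitem{CDM} S.~Conti, G.~Dolzmann, S.~M\"uller, \emph{The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$}, C. R. Math. Acad. Sci. Paris 349 (2011), 175--178.

\bibitem{DMS} L.~Diening, J.~M\'alek, M.~Steinhauer, \emph{On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. 14 (2008), 211--232.

\bibitem{DRW} L.~Diening, M.~R\r u\v zi\v cka, J.~Wolf, \emph{Existence of weak solutions for unsteady motions of generalized Newtonian fluids}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 1--46.

\bibitem{ER} W.~Eckart, M.~R\r u\v zi\v cka, \emph{Modeling micropolar electrorheological fluids}, Int. J. Appl. Mech. Eng. 11 (2006), 813--844.

\bibitem{ERW} F.~Ettwein, M.~R\r u\v zi\v cka, B.~Weber, \emph{Existence of steady solutions for micropolar electrorheological fluid flows}, Nonlinear Anal. 125 (2015), 1--29.

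\bibitem{FM} I.~Fonseca, S.~M\"uller, \emph{$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. 30 (1999), 1355--1390.

\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{KR} A.~Kaltenbach, M.~R\r u\v zi\v cka, \emph{Existence of steady solutions for a general model for micropolar electrorheological fluid flows}, arXiv:2112.06512 (2021).

\bibitem{KL} J.~Kinnunen, J.~L.~Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. 40 (2002), 105--132.

\bibitem{Le} J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{Li} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Mi} G.~J.~Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962), 341--346.

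\bibitem{Mu} F.~Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{SX} S.~Schiffer, E.~Xylander, \emph{A variational view on constitutive laws in parabolic problems}, arXiv:2506.23910 (2025).

\bibitem{Si} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) 146 (1987), 65--96.

\bibitem{Ze} E.~Zeidler, \emph{Nonlinear functional analysis and its applications II/B: Nonlinear monotone operators}, Springer, 1990.

\end{thebibliography}

\end{document}
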